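\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Span}{\operatorname{span}}
\numberwithin{equation}{section}

\begin{document}

\title[On the growth of modules over polycyclic groups]{On the growth of modules over polycyclic groups and cocommutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Wolf, Bass and Guivarc'h, a polycyclic group grows either exponentially or like $n^d$ for an integer $d$. We prove the same for every finitely generated module over its group algebra, and show that Gelfand--Kirillov dimension is exact and finitely partitive on such modules. These results also hold for finitely generated cocommutative complex Hopf algebras of finite Gelfand--Kirillov dimension. In contrast, we show that Pansu's theorem does not extend to modules: in characteristic $p$, the growth function divided by $n^d$ may have no limit.
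\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the theory of modules over Weyl algebras and enveloping algebras rests on three properties of Gelfand--Kirillov dimension. It is an integer. It is exact, i.e., the dimension of an extension is the larger of the dimensions of its two ends. And it is finitely partitive, i.e., chains of submodules of a given module have a bounded number of factors of full dimension. Deciding which noetherian algebras have these properties is a long-standing problem (see \cite{KL}, \cite{Lo} and \cite{MR}, Chapter 8). Exactness fails for general algebras (\cite{Be}). It holds for noetherian PI algebras (\cite{Le}) and for filtered algebras whose associated graded algebra is finitely generated and noetherian (\cite{T}).

The other classical source of noetherian algebras is the group algebras of polycyclic-by-finite groups, which are conjecturally the only noetherian group algebras (see e.g. \cite{AHV}). The growth of the regular module was determined by Wolf, Bass and Guivarc'h (\cite{W,Ba,Gu}). McConnell and Pettit, and later Brookes and Groves, developed the dimension theory of quantum tori (\cite{MP,BG}), which covers modules with a central character over nilpotent groups of class $2$. For arbitrary modules the problem has, to our knowledge, remained open even for nilpotent groups.

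We solve it for all polycyclic-by-finite groups $G$ over all fields, and more generally for the algebras $U(\g)\rtimes G$ with $\dim\g<\infty$ (Section 2). Let $M\ne0$ be a finitely generated module and let $L$ be the largest normal subgroup of $G$ acting locally finitely on $M$. We show that $M$ grows like $n^d$ for an integer $d$ if $G/L$ is virtually nilpotent, and exponentially otherwise (Theorems \ref{poly} and \ref{dich}). We give a formula for $d$ extending that of Bass and Guivarc'h, and prove exactness and finite partitivity (Theorem \ref{exact}). The method is to rewrite monomials in a lexicographic order. This order is not compatible with word length, but we show that the whole rewriting process increases the length of a monomial by at most a constant factor.

For nilpotent groups, Pansu proved that the growth function divided by $n^d$ converges (\cite{P}), and for modules over abelian groups this follows from the existence of the Hilbert polynomial. In Section 3 we show that the common generalization of these two facts is false (Theorem \ref{osc}). So our two-sided estimate cannot in general be improved to an asymptotic formula $cn^d$.

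\section{Growth of modules over polycyclic groups}

\subsection{Growth functions}
Let $\kk$ be a field and $\g$ a Lie algebra over $\kk$ with basis $X_1,\dots,X_\ell$. Let $G$ be a polycyclic-by-finite group acting on $\g$ by automorphisms, and put
$$A=U(\g)\rtimes G.$$
For $\g=0$ this is the group algebra $\kk G$. Weyl algebras and quantum tori are quotients of algebras of this form. The algebra $A$ is noetherian (\cite{MR}, Theorem 1.5.12).

Let $U_n$ be the standard filtration of $U(\g)$; it is preserved by $G$. Let $S=S^{-1}$ be a finite generating set of $G$ containing $1$. For a subset $Y\subset G$ and a subspace $W$ of a module, write $YW=\sum_{g\in Y}gW$. If $M\neq 0$ is an $A$-module generated by a finite dimensional subspace $V$, its {\bf growth function} and {\bf Gelfand--Kirillov dimension} are
$$
\gamma_M(n)=\dim S^nU_nV,\qquad \GK M=\limsup_{n\to\infty}\frac{\log\gamma_M(n)}{\log n}.
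$$

Below, $n\ge1$, and $C,C'$ denote positive integers independent of $n$ which may change from one formula to the next. Nondecreasing functions $f_1,f_2$ are {\bf equivalent} if $f_1(n)\le f_2(Cn)$ and $f_2(n)\le f_1(Cn)$. Up to equivalence, $\gamma_M$ does not depend on $S$ and $V$. We say that $M$ has {\bf growth $n^d$} if $C^{-1}n^d\le\gamma_M(n)\le Cn^d$, and {\bf exponential growth} if $\gamma_M(n)\ge\theta^n$ for some $\theta>1$ and all large $n$.

\begin{lemma}\label{index}
If $G'\subset G$ has finite index, then $M$ is finitely generated over $U(\g)\rtimes G'$, with an equivalent growth function.
\end{lemma}

\begin{proof}
Let $T\ni1$ be a set of representatives of $G'\backslash G$ and $S'=G'\cap TST^{-1}$. Then $TS\subset S'T$, so $S^n\subset (S')^nT$, and $S'$ generates $G'$. Hence
$S^nU_nV\subset (S')^nU_n(TV)\subset S^{Cn}U_nV$.
\end{proof}

\subsection{Subgroups acting locally finitely}
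A subgroup $H\subset G$ acts {\bf locally finitely} on $M$ if $\dim \kk Hv<\infty$ for all $v\in M$. This property passes to subgroups and conjugates of $H$.

\begin{lemma}\label{lf}
(i) If $H$ and $K$ act locally finitely and $HK$ is a subgroup, then $HK$ acts locally finitely.

(ii) If $H$ acts locally finitely and has finite index in $K$, then $K$ acts locally finitely.

(iii) If $H$ acts locally finitely on a submodule $N$ and on $M/N$, then it does so on $M$.
\end{lemma}

\begin{proof}
For (i), note that $\kk[HK]v=\kk H(\kk Kv)$. In (ii), $\kk Kv$ is a finite sum of translates of $\kk Hv$. In (iii), the image of $\kk Hv$ in $M/N$ is finite dimensional. The kernel $\kk Hv\cap N$ is finitely generated since $\kk H$ is noetherian, so it is finite dimensional too.
\end{proof}

Since $G$ satisfies the ascending chain condition on subgroups, (i) shows that there is a largest normal subgroup of $G$ acting locally finitely on $M$. We denote it by $L(M)$.

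\subsection{Malcev coordinates}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group. Let $\Gamma_w$ be the subgroup of elements having a positive power in the $w$-th term of the lower central series. The groups $\Gamma_w/\Gamma_{w+1}$ are free abelian. List lifts of their bases, in order of increasing $w$, as $t_1,\dots,t_h$, and let the {\bf weight} $w_j$ of $t_j$ be the corresponding value of $w$. Each element of $\Gamma$ is uniquely of the form $t^a=t_1^{a_1}\cdots t_h^{a_h}$, $a\in\Z^h$.

We use two standard facts. First, $t^at^b=t^{a\circ b}$, where
\begin{equation}\label{hall}
(a\circ b)_j=a_j+b_j+f_j(a,b).
\end{equation}
Here $f_j$ is a rational polynomial in the variables $a_i,b_i$ with $w_i<w_j$. It satisfies $f_j(a,0)=0$, and has degree $\le w_j$ when $a_i,b_i$ are given degree $w_i$. (This follows from the Campbell--Hausdorff formula, as $[\log t_i,\log t_j]$ is a linear combination of the $\log t_l$ with $w_l\ge w_i+w_j$.) Second, the word length $|t^a|$ satisfies
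\begin{equation}\label{box}
C^{-1}\|a\|\le|t^a|\le C\|a\|,\qquad \|a\|:=\max_j|a_j|^{1/w_j}
\end{equation}
(\cite{Ba,Gu}; see also \cite{DK}, Chapter 14).

Note the following consequence of \eqref{hall}. If the first nonzero coordinate of $\sigma\in\Z^h$ is $\sigma_i$, then
\begin{equation}\label{first}
(a\circ\sigma)_j=a_j\ \text{ for } j<i,\qquad (a\circ\sigma)_i=a_i+\sigma_i.
\end{equation}

Put $\nu(m)=|4m-1|$ for $m\in\Z$, so that $\nu$ increases along the sequence $0,1,-1,2,-2,\dots$. Write $b\prec a$ if $b\neq a$ and $\nu(b_i)<\nu(a_i)$ for the first $i$ with $b_i\ne a_i$. This is a well-ordering of $\Z^h$. Write $a\sqsubseteq a'$ if each $a_j$ lies between $0$ and $a_j'$, inclusive.

\begin{lemma}\label{transl}
Let $b\prec a$ and $a\sqsubseteq a'$. If $t^{b'}=t^{a'}(t^a)^{-1}t^b$, then $b'\prec a'$.
\end{lemma}

\begin{proof}
Write $(t^a)^{-1}t^b=t^\sigma$, and let $\sigma_i$ be the first nonzero coordinate of $\sigma$. By \eqref{first}, the relation $a\circ\sigma\prec a$ means that $\nu(a_i+\sigma_i)<\nu(a_i)$. This holds exactly when $-2a_i<\sigma_i<0$ or $0<\sigma_i\le-2a_i$. Both conditions persist when $a_i$ is replaced by $a_i'$.
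\end{proof}

\subsection{Descending paths}
Fix $r\ge1$. A {\bf monomial} is a triple
$$\mu=(a,\alpha,i)\in\Z^h\times\Z_{\ge0}^\ell\times\{1,\dots,r\}.$$
Its {\bf degree} is $|\alpha|=\sum_l\alpha_l$, its {\bf group part} is $g(\mu)=t^a\in\Gamma$, and its {\bf size} is $\|\mu\|=\max(\|a\|,\alpha_1,\dots,\alpha_\ell)$. We define a well-ordering $<$ of monomials by comparing first the degrees, then $a$ using $\prec$, then $\alpha$ lexicographically, and finally $i$. We write $(a,\alpha,i)\sqsubseteq(a',\alpha',i')$ if $a\sqsubseteq a'$, $\alpha'-\alpha\in\Z_{\ge0}^\ell$ and $i=i'$.

For a finite set $F\subset\Gamma$, an {\bf $F$-path} is a sequence of monomials $\mu_0>\mu_1>\dots>\mu_s$, $s\ge 0$, with $g(\mu_{k+1})\in g(\mu_k)F$ for all $k$. A monomial may have infinitely many predecessors, of unbounded size. The main point of our argument is that an $F$-path cannot go far.

\begin{lemma}\label{path}
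There is $C=C(F)$ such that every $F$-path with $\|\mu_0\|\le n$ satisfies $\|\mu_s\|\le Cn$.
\end{lemma}

\begin{proof}
Say that a step of the path has type $0$ if the degree drops. Say that it has type $i\ge1$ if the degree is unchanged and $a_i$ is the first coordinate of $a$ that changes. The remaining steps do not change $a$. The degree is at most $\ell n$ at the start and never increases. So $\alpha=O(n)$ along the path, and there are $O(n^{w_0})$ steps of type $0$, where $w_0:=1$. (All implied constants depend only on $\Gamma$, its basis, $\ell$ and $F$.)

We prove by induction on $j\ge1$ that
\begin{center}
$a_j=O(n^{w_j})$ along the path, and there are $O(n^{w_j})$ steps of type $j$.
\end{center}
Consider a step of type $i<j$, which multiplies the group part by $t^\sigma\in F$. It changes $a_j$ by $\sigma_j+f_j(a,\sigma)$. By \eqref{first}, $\sigma_l=0$ for $l<i$. Since $f_j(a,0)=0$, every nonzero term of $f_j(a,\sigma)$ therefore has a factor $\sigma_l$ with $w_l\ge w_i$. So it has degree $\le w_j-w_i$ in $a_1,\dots,a_{j-1}$. By the induction hypothesis, the step changes $a_j$ by $O(n^{w_j-w_i})$, and there are $O(n^{w_i})$ steps of this type. Thus all the steps of type $<j$ together raise $\nu(a_j)$ by $O(n^{w_j})$.

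A step of type $j$ lowers the positive integer $\nu(a_j)$, and all other steps preserve it. Initially $\nu(a_j)\le5n^{w_j}$. Both assertions for $j$ follow.
\end{proof}

\subsection{Standard monomials}\label{std}
In this subsection we assume that $L\subset G$ is a normal subgroup acting locally finitely on $M$, and that $\Gamma=G/L$ is torsion-free and nilpotent. Fix lifts of the $t_j$ to $G$, denoted by the same letters. Choose $v_1,\dots,v_r\in M$ spanning an $L$-stable subspace $V$ which generates $M$. For $\mu=(a,\alpha,i)$ put
$$v_\mu=t^aX^\alpha v_i,\qquad X^\alpha=X_1^{\alpha_1}\cdots X_\ell^{\alpha_\ell}.$$
Since $U_nV$ is $L$-stable, the space $gU_nV$ depends only on the image of $g\in G$ in $\Gamma$. Hence the $v_\mu$ span $M$, and by \eqref{box},
\begin{equation}\label{comp}
S^nU_nV\subset M\langle Cn\rangle,\qquad\text{where } M\langle n\rangle:=\Span\{v_\mu:\|\mu\|\le n\}.
\end{equation}

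Let $N\subset M$ be a submodule. Call $\mu$ {\bf standard modulo $N$} if $v_\mu\notin N+\Span\{v_\lambda:\lambda<\mu\}$. Let $\Sigma_N$ be the set of such monomials, and
$$P_N(n)=\#\{\mu\in\Sigma_N:\|\mu\|\le n\}.$$
Since $<$ is a well-ordering, the vectors $v_\mu$, $\mu\in\Sigma_N$, give a basis of $M/N$.

\begin{proposition}\label{rewrite}
(i) If $\mu\notin\Sigma_N$ and $\mu\sqsubseteq\mu'$, then $\mu'\notin\Sigma_N$.

(ii) There exist a finite set $F\subset\Gamma$, a finite dimensional subspace $W\subset N$ and vectors $z_\mu\in N$ for $\mu\notin\Sigma_N$ with the following properties. The vector $v_\mu-z_\mu$ is a linear combination of $v_\lambda$ such that $\mu>\lambda$ is an $F$-path, and $z_\mu\in S^{Cn}U_{Cn}W$ whenever $\|\mu\|\le n$.

(iii) $M\langle n\rangle\subset N+\Span\{v_\mu:\mu\in\Sigma_N,\ \|\mu\|\le Cn\}$.

(iv) For large integers $n$, $P_N(n)$ is a polynomial in $n$ with integer coefficients.
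\end{proposition}

\begin{proof}
(i) Let $\mu=(a,\alpha,i)\notin\Sigma_N$, so that $N$ contains a vector $z=v_\mu-\sum_{\lambda<\mu}c_\lambda v_\lambda$. Let $F_\mu$ consist of $1$ and the elements $g(\mu)^{-1}g(\lambda)$ with $c_\lambda\ne0$. For $\mu'=(a',\alpha+\beta,i)\sqsupseteq\mu$ put
$$u=t^{a'}X^\beta(t^a)^{-1}\in A.$$
Let $E$ be the span of the $v_{\lambda'}$ such that $\mu'>\lambda'$ is an $F_\mu$-path. We claim that $uz\in v_{\mu'}+E$, which implies (i).

Let $\lambda=(b,\kappa,j)\le\mu$ occur in $z$. If $b=a$, the PBW theorem gives
$$uv_\lambda\in v_{(a',\kappa+\beta,j)}+t^{a'}U_{|\kappa|+|\beta|-1}V.$$
This lies in $v_{\mu'}+E$ for $\lambda=\mu$, and in $E$ for $\lambda<\mu$. If $b\ne a$, then
$$uv_\lambda\in t^{b'}U_{|\kappa|+|\beta|}V,\qquad\text{where } t^{b'}=t^{a'}(t^a)^{-1}t^b\text{ in }\Gamma.$$
Here either $|\kappa|<|\alpha|$, or $|\kappa|=|\alpha|$ and $b\prec a$. In the second case $b'\prec a'$ by Lemma \ref{transl}. So $uv_\lambda\in E$ in both cases, proving the claim.

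(ii) By Dickson's lemma, applied in each orthant, the complement of $\Sigma_N$ has finitely many $\sqsubseteq$-minimal elements $\mu$. Let $F$ be the union of their sets $F_\mu$. Let $W\subset N$ be a finite dimensional $L$-stable subspace containing their vectors $(t^a)^{-1}z$. Given $\mu'\notin\Sigma_N$, choose a minimal $\mu\sqsubseteq\mu'$ and put $z_{\mu'}=uz$. If $\|\mu'\|\le n$, then $z_{\mu'}\in t^{a'}U_{|\beta|}W\subset S^{Cn}U_{Cn}W$ by \eqref{box}.

(iii) By (ii) and induction with respect to $<$, each $v_\mu$ is congruent modulo $N$ to a linear combination of $v_\lambda$, where $\lambda\in\Sigma_N$ is the end of an $F$-path starting at $\mu$. Now apply Lemma \ref{path}.

(iv) Let $m\ge 1$ exceed the absolute values of all exponents of the minimal elements above. Replacing the exponents $>m$ by $m$ and those $<-m$ by $-m$ does not affect membership in $\Sigma_N$. Hence $\Sigma_N$ is a finite disjoint union of cells, in each of which $i$ is fixed and every exponent is either constant or ranges over one of the rays $[m,\infty)$, $(-\infty,-m]$. For $n\ge m$, a cell contributes $\prod(n^w-m+1)$ to $P_N(n)$. Here the product is over its rays, with $w=w_j$ for the exponent $a_j$ and $w=1$ for the exponent $\alpha_l$.
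\end{proof}

\begin{remark}
Parts (i) and (ii) are a form of the Gr\"obner basis theory for nilpotent group rings of Madlener and Reinert (\cite{MaR}). For quantum tori, rewriting by translates of a relation with a single extreme monomial is also used in \cite{E}, Subsection 3.3. The count in (iv) goes back to Macaulay and Kolchin; see \cite{FK} for a general version for commuting operators. It is part (iii) that connects these arguments with word length.
\end{remark}

\begin{proposition}\label{subq}
Let $N'\subsetneq N\subset M$ be submodules. Then $N/N'$ has growth $n^d$, where $d$ is the degree of the polynomial $P_{N'}-P_N$.
\end{proposition}

\begin{proof}
Replacing $M$ by $M/N'$, we may assume that $N'=0$. We have $\Sigma_N\subset\Sigma_0$; put $\Delta=P_0-P_N$. Enlarge the space $W$ of Proposition \ref{rewrite}(ii) so that it generates $N$, and use it to define $\gamma_N$.

The vectors $z_\mu$, $\mu\in\Sigma_0\setminus\Sigma_N$, are linearly independent. Indeed, the largest $\mu$ in a nontrivial relation between them would not be in $\Sigma_0$. Hence $\Delta(n)\le\gamma_N(Cn)$.

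Conversely, let $E_n=\Span\{v_\mu:\mu\in\Sigma_0,\ \|\mu\|\le n\}$. This space has dimension $P_0(n)$, and its image in $M/N$ has dimension at least $P_N(n)$. So $\dim(N\cap E_n)\le\Delta(n)$. Since $W\subset S^CU_CV$, \eqref{comp} and Proposition \ref{rewrite}(iii) for the zero submodule give $S^nU_nW\subset N\cap E_{C'n}$. Thus $\gamma_N(n)\le\Delta(C'n)$.

So $\gamma_N$ is equivalent to $\Delta$, which is a nonzero polynomial for large $n$.
\end{proof}

\subsection{The Bass--Guivarc'h theorem for modules}
Keep the setting of Subsection \ref{std}, and give each $X_l$ weight $1$. Call a subset $J\subset\{t_1,\dots,t_h,X_1,\dots,X_\ell\}$ {\bf free} for $M$ if there exist $v\in M$ and signs $\varepsilon_j=\pm1$ such that the vectors $t^aX^\alpha v$ are linearly independent, where $\varepsilon_ja_j\ge0$ and the exponents of the elements outside $J$ are zero. The weight $w(J)$ is the sum of the weights of the elements of $J$.

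\begin{theorem}\label{poly}
Let $M\ne0$ be a finitely generated $A$-module such that $G/L(M)$ is virtually nilpotent. Then $M$ has growth $n^d$ for an integer $d\ge0$. In the setting of Subsection \ref{std}, $d$ is the largest weight of a free subset for $M$.
\end{theorem}

\begin{proof}
The group $G/L(M)$ has a torsion-free nilpotent subgroup of finite index. By Lemma \ref{index} we may replace $G$ by its preimage. Proposition \ref{subq} with $N'=0$, $N=M$ then shows that $M$ has growth $n^d$ with $d=\deg P_0$.

A free subset $J$ gives at least $n^{w(J)}$ independent vectors in $S^{Cn}U_{Cn}\kk Lv$, so $w(J)\le d$. On the other hand, $\Sigma_0$ contains a cell whose rays have total weight $d$. Let $J$ be the set of their directions. By Proposition \ref{rewrite}(i), $\Sigma_0$ contains the entire coordinate cone spanned by these rays, with the same index $i$. So $J$ is free, with $v=v_i$.
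\end{proof}

\begin{example}
If $G$ is torsion-free nilpotent and $M=\kk G$, we recover the Bass--Guivarc'h formula $d=\sum_jw_j$. Let $G$ be the Heisenberg group, with Malcev basis $x,y,z=[x,y]$ of weights $1,1,2$, and let $q\in\kk^\times$. The quotients of $\kk G$ by the left ideals $(y-1,z-q)$, $(z-q)$, $(y-1)$ and $0$ have growth $n$, $n^2$, $n^3$ and $n^4$, respectively.
\end{example}

\subsection{Wolf's theorem for modules}
Now let $M\ne0$ be any finitely generated $A$-module. Put $L=L(M)$ and $\Gamma=G/L$, and let $B_n\subset\Gamma$ be the image of $S^n$. The group $\Gamma$ acts on the set of $L$-stable subspaces of $M$. The next lemma uses the compactness argument of Bieri and Strebel (\cite{BS}).

\begin{lemma}\label{char}
Let $Z\subset\Gamma$ be a free abelian subgroup whose preimage in $G$ does not act locally finitely on $M$. Then there is a nonzero homomorphism $\chi:Z\to\mathbb R$ such that $|\chi(Z\cap B_n)|\le\gamma_M(n+C)$.
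\end{lemma}

\begin{proof}
Choose a finite dimensional $L$-stable subspace $W\subset M$ with $\dim ZW=\infty$. Identify $Z$ with a lattice in a Euclidean space.

Suppose that $W\subset\sum_{\chi(a)>0}aW$ for every linear form $\chi$ of norm $1$. For each $\chi$ finitely many $a\in Z$ suffice, and these also work for all nearby forms. By compactness of the sphere there are $R,\delta>0$ such that for every $\chi$ of norm $1$,
$$W\subset\sum_{|a|\le R,\ \chi(a)\ge\delta}aW.$$
Let $x\in Z$ with $|x|>R^2/2\delta$, and take $\chi=-\langle x,\cdot\rangle/|x|$. For the elements $a$ in this sum,
$$|x+a|^2\le|x|^2-2\delta|x|+R^2<|x|^2.$$
So $xW\subset\sum_{|y|<|x|}yW$. By induction, $ZW=\sum_{|y|\le R^2/2\delta}yW$ is finite dimensional, a contradiction.

Thus $W\not\subset\sum_{\chi(a)>0}aW$ for some $\chi\ne0$. Translating, we get $xW\not\subset\sum_{\chi(a)>\chi(x)}aW$ for all $x\in Z$. Now add up the spaces $xW$, $x\in Z\cap B_n$, in order of decreasing $\chi(x)$. The dimension increases at each new value of $\chi$. Hence $|\chi(Z\cap B_n)|\le\dim S^nW\le\gamma_M(n+C)$.
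\end{proof}

\begin{proposition}\label{bound}
We have $|B_n|\le(Cn\,\gamma_M(Cn))^C$.
\end{proposition}

\begin{proof}
Call a subgroup $K\subset\Gamma$ small if $|K\cap B_n|$ satisfies a bound of this form. By Malcev's theorem (\cite{Se}, Chapter 2), $\Gamma$ has a nilpotent normal subgroup $H$ such that $\Gamma/H$ is virtually abelian. Let $Z$ be the center of $H$.

Consider the elements $z\in Z$ such that the preimage of $\langle z\rangle$ in $G$ acts locally finitely. They generate a normal subgroup of $\Gamma$, and finitely many of them suffice to generate it. By Lemma \ref{lf}(i) its preimage acts locally finitely, so by maximality of $L$ it is trivial. Therefore $Z$ is torsion-free by Lemma \ref{lf}(ii), and Lemma \ref{char} applies to every nontrivial subgroup $Z'\subset Z$. For the resulting $\chi$ we have
$$|Z'\cap B_n|\le|\chi(Z'\cap B_n)|\cdot|\ker\chi\cap B_{2n}|,$$
and $\ker\chi$ has smaller rank than $Z'$. By induction on the rank, $Z$ is small.

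Let $H=H_1\supset H_2\supset\cdots$ be the lower central series, and let $h_1,\dots,h_m$ generate $H$. For $x\in H_i\cap B_n$, the commutators $xh_jx^{-1}h_j^{-1}$ lie in $H_{i+1}\cap B_{2n+C}$, and together they determine the coset $xZ$. Hence
$$|H_i\cap B_n|\le|Z\cap B_{2n}|\cdot|H_{i+1}\cap B_{2n+C}|^m.$$
By descending induction on $i$, $H$ is small. Finally, the image of $B_n$ in $\Gamma/H$ has at most $Cn^C$ elements, so $|B_n|\le Cn^C|H\cap B_{2n}|$.
\end{proof}

\begin{theorem}\label{dich}
Every finitely generated $A$-module $M\neq 0$ has either exponential growth or growth $n^d$ for an integer $d\ge0$. The second case occurs if and only if $G/L(M)$ is virtually nilpotent.
\end{theorem}

\begin{proof}
If $\Gamma=G/L(M)$ is virtually nilpotent, use Theorem \ref{poly}. Otherwise, Wolf's theorem (\cite{W}) says that $|B_n|$ grows exponentially. Then so does $\gamma_M$, by Proposition \ref{bound}.
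\end{proof}

In particular, no quotient algebra of $A$ has intermediate growth or finite non-integer Gelfand--Kirillov dimension.

\begin{example}
One cannot replace $L(M)$ by the kernel of the action. Let $G=\Z^2\rtimes\Z$ be defined by a hyperbolic matrix, and let $M$ be induced from an injective character $\Z^2\to\mathbb C^\times$. Then $G$ has exponential growth and acts faithfully on $M$, while $M$ has linear growth.
\end{example}

\begin{example}
Theorem \ref{dich} fails for metabelian groups. Let $G=(\Z/2)\wr\Z$ and $Y\subset\Z$, and let $K\subset G$ be the group of lamp configurations vanishing on $Y$. A coset of $K$ is given by an integer and a configuration on $Y$. So the growth function of $\kk[G/K]$ is equivalent to $n\cdot2^{|Y\cap[-n,n]|}$. The set of squares gives intermediate growth, and the set of powers of $3$ gives Gelfand--Kirillov dimension $1+\log_32$.
\end{example}

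\subsection{Exactness and finite partitivity}

\begin{theorem}\label{exact}
Let $M\ne0$ be a finitely generated $A$-module.

(i) For every proper nonzero submodule $N\subset M$,
$$\GK M=\max(\GK N,\GK M/N).$$

(ii) If $\GK M=d<\infty$, there is an integer $e$ such that every chain of submodules $M=N_0\supsetneq N_1\supsetneq\dots\supsetneq N_s=0$ has at most $e$ factors of Gelfand--Kirillov dimension $d$.
\end{theorem}

\begin{proof}
(i) The inequality $\ge$ is clear, so we may assume that the right hand side is finite. By Theorem \ref{dich}, the groups $G/L(N)$ and $G/L(M/N)$ are virtually nilpotent. Hence so is $G/L$, where $L=L(N)\cap L(M/N)$. By Lemma \ref{lf}(iii), $L$ acts locally finitely on $M$. By Lemma \ref{index}, we may therefore assume that we are in the setting of Subsection \ref{std}. By Proposition \ref{subq}, the dimensions of $M$, $N$ and $M/N$ are the degrees of $P_0$, $P_0-P_N$ and $P_N$. The first of these polynomials is the sum of the other two, which gives the inequality $\le$.

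(ii) Again we may work in the setting of Subsection \ref{std}. We have $P_0=\sum_i(P_{N_{i+1}}-P_{N_i})$. The $i$-th summand has degree $\GK N_i/N_{i+1}$, and its leading coefficient is a positive integer. So we can take $e$ to be the leading coefficient of $P_0$.
\end{proof}

Thus, as for holonomic D-modules, a finitely generated $A$-module all of whose nonzero subquotients have the same finite Gelfand--Kirillov dimension has finite length.

\begin{corollary}
Let $\mathcal H$ be a finitely generated cocommutative Hopf algebra of finite Gelfand--Kirillov dimension over an algebraically closed field of characteristic zero. Then every nonzero finitely generated $\mathcal H$-module has growth $n^d$ for an integer $d$, and Theorem \ref{exact} holds for $\mathcal H$.
\end{corollary}

\begin{proof}
By the Cartier--Gabriel--Kostant theorem (\cite{Mo}, Section 5.6), $\mathcal H=U(\g)\rtimes G$ for a Lie algebra $\g$ and a group $G$. Since $\GK U(\g)<\infty$, the PBW theorem gives $\dim\g<\infty$. Since $\kk G$ is a quotient of $\mathcal H$, the group $G$ is finitely generated and has polynomial growth. By Gromov's theorem (\cite{Gr}) it is virtually nilpotent. So Theorems \ref{poly} and \ref{exact} apply.
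\end{proof}

\section{Failure of Pansu's theorem for modules}

\subsection{The module}
Let $G$ be the product of three Heisenberg groups, with generators $x_i,y_i$ and central elements $z_i=[x_i,y_i]$, $i=1,2,3$. Let $S=\{1,x_i^{\pm1},y_i^{\pm1}\}$. Consider the cyclic module
$$M_\kk=\kk G/(z_1+z_2+z_3),$$
which is in fact a quotient algebra of $\kk G$. Let $\gamma_p$ be its growth function for $\kk=\mathbb F_p$ and $V=\kk\cdot1$. Here and below the index $0$ refers to $\kk=\mathbb Q$.

We will compare $\gamma_p$ with $\gamma_0$ using the relations $z_1^{p^j}+z_2^{p^j}+z_3^{p^j}=0$. Relations of this kind are also responsible for the irregular Hilbert--Kunz functions found by Han and Monsky (\cite{HM}).

Each element of $G$ is uniquely of the form $g_uz^c$, where $u\in\Z^6$, $c\in\Z^3$ and $g_u=x_1^{u_1}y_1^{u_2}\cdots x_3^{u_5}y_3^{u_6}$. Put $|u|=\sum_i|u_i|$ and $\sigma(c)=\sum_i\sqrt{|c_i|}$. Then
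\begin{equation}\label{len}
4\sigma(c)-|u|\le|g_uz^c|\le4\sigma(c)+|u|+12.
\end{equation}
Indeed, a word in $x_i,y_i$ representing $z_i^m$ is a closed lattice path of signed area $m$. If it has $2a$ horizontal and $2b$ vertical steps, then $|m|\le ab$, so its length is at least $4\sqrt{|m|}$. The boundary of a Young diagram with $|m|$ cells inside a square of side $\lceil\sqrt{|m|}\rceil$ is such a path, of length at most $4\sqrt{|m|}+4$. Summing over $i$ and using the triangle inequality gives \eqref{len}.

We have $M_\kk=\bigoplus_ug_uR_\kk$, where
$$R_\kk=\kk[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]/(z_1+z_2+z_3)\subset\kk(z_1,z_2).$$
For a finite set $Y\subset\Z^3$, let $\rho_p(Y)$ be the dimension of the span of $z^c$, $c\in Y$, in $R_\kk$. Then
\begin{equation}\label{sum}
\gamma_p(n)=\sum_u\rho_p(Y_n(u)),\qquad Y_n(u):=\{c:g_uz^c\in S^n\}.
\end{equation}
The ring $R_\kk$ is graded by total degree, so $\rho_p$ is additive over the {\bf slices} $c_1+c_2+c_3=m$. Clearing denominators and putting $z_3=-z_1-z_2$, we see that $\rho_p(Y)$ is the rank over $\kk$ of an integer matrix depending only on $Y$. Hence $\rho_p(Y)\le\rho_0(Y)$, with equality for almost all $p$.

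The sum \eqref{sum} has $O(n^6)$ nonzero terms, each with $O(n^2)$ slices. After clearing denominators, each slice consists of binary forms of the same degree $O(n^2)$. Therefore
\begin{equation}\label{ten}
\gamma_p(n)\le\gamma_0(n)=O(n^{10}).
\end{equation}

\subsection{Frobenius rescaling}

\begin{lemma}\label{frob}
If $q$ is a power of a prime $p$, then $\gamma_p(q(n+26))\ge q^{10}\gamma_p(n)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the endomorphism of $G$ with $x_i\mapsto x_i^q$, $y_i\mapsto y_i^q$. It maps $z_i$ to $z_i^{q^2}$ and $S^n$ into $S^{qn}$. Let $v$ and $e$ run over the integer points of $[0,q)^6$ and $[0,q^2)^2\times\{0\}$, respectively. By \eqref{len}, $g_vz^e\in S^{26q}$. So for $c\in Y_n(u)$,
$$\phi(g_u)g_v\,z^{q^2c+e}\in S^{q(n+26)}.$$
The element $\phi(g_u)g_v$ has image $qu+v$ in $\Z^6$. Thus different pairs $(u,v)$ contribute to different summands of $M_\kk$.

The $q^4$ monomials $z^e$ form a basis of $\mathbb F_p(z_1,z_2)$ over its subfield of $q^2$-th powers. Raising to the power $q^2$ is injective and $\mathbb F_p$-linear. Hence for fixed $(u,v)$ the elements $z^{q^2c+e}$ span a space of dimension $q^4\rho_p(Y_n(u))$. It remains to sum over $u$ and the $q^6$ values of $v$.
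\end{proof}

\subsection{Extra relations in characteristic $p$}

\begin{lemma}\label{indep}
Let $D\ge0$ and $m>9D+1$ be integers. Let $E_i\subset R_{\mathbb Q}$ be spanned by the $z^c$ with $c_1+c_2+c_3=m$ and $|c_j|\le D$ for $j\ne i$. Then the sum $E_1+E_2+E_3$ is direct.
\end{lemma}

\begin{proof}
Multiplication by $(z_1z_2z_3)^D$ turns an element of $E_i$ into $z_i^{m-D}$ times a form of degree $4D$. Dehomogenize by putting $z_1=t$, $z_2=-1-t$, $z_3=1$. A relation then takes the form
$$t^{m-D}f_1+(1+t)^{m-D}f_2+f_3=0,\qquad f_i\in\mathbb Q[t],\quad\deg f_i\le4D.$$
Differentiating $4D+1$ times, we get $t^kh_1+(1+t)^kh_2=0$, where $\deg h_i\le4D$ and $k=m-5D-1>4D$. Since $t$ and $1+t$ are coprime, $h_1=h_2=0$. In characteristic zero this means that $t^{m-D}f_1$ and $(1+t)^{m-D}f_2$ have degree $\le4D$. So $f_1=f_2=0$, and then $f_3=0$.
\end{proof}

\begin{lemma}\label{defect}
There is $\varepsilon>0$ such that for every prime $p$ and every power $q\ge260$ of $p$,
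$$\gamma_p(n)\le\gamma_0(n)-\varepsilon n^{10},\qquad\text{where } n=\lfloor4.3q\rfloor.$$
\end{lemma}

\begin{proof}
Let $|u|\le q/20$. By \eqref{len},
\begin{equation}\label{sand}
\{c:\sigma(c)\le1.05q\}\subset Y_n(u)\subset\{c:\sigma(c)\le1.1q\}.
\end{equation}
Put $\delta=10^{-4}$ and $D=\lfloor q^2/25\rfloor$. Let $Y$ be the slice of $Y_n(u)$ of degree $m=q^2+s$, where $0\le s\le\delta q^2$.

Let $c\in Y$, and let $c_i$ be a coordinate of largest absolute value. Then $q^2\le\sum_j|c_j|\le\sqrt{|c_i|}\,\sigma(c)$. By \eqref{sand}, $\sqrt{|c_i|}>0.9q$, hence $\sqrt{|c_j|}<0.2q$ for $j\ne i$. Thus $Y$ is the union of the three sets
$$Y^i=\{c\in Y:|c_j|\le D\text{ for }j\ne i\}.$$
Since $m>9D+1$, Lemma \ref{indep} gives $\rho_0(Y)=\sum_i\rho_0(Y^i)$.

Now let $c=(s+l,-l,0)$, where $0\le l\le\delta q^2$. Then $\sigma(c)<0.05q$ and $|c_j|\le D$ for all $j$. By \eqref{sand} and subadditivity of $\sigma$, the exponent of $z^cz_i^{q^2}$ belongs to $Y^i$ for each $i$. In characteristic $p$ we have
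$$z^cz_1^{q^2}=-z^cz_2^{q^2}-z^cz_3^{q^2},$$
and the left hand sides are linearly independent as $l$ varies. So the span of the monomials from $Y^1$ meets the span of those from $Y^2\cup Y^3$ in dimension at least $\delta q^2$. Hence
$$\rho_p(Y)\le\sum_i\rho_p(Y^i)-\delta q^2\le\rho_0(Y)-\delta q^2.$$
There are at least $(q/120)^6$ choices of $u$ and $\delta q^2$ choices of $s$, and on all other slices $\rho_p\le\rho_0$. By \eqref{sum}, $\gamma_0(n)-\gamma_p(n)\ge120^{-6}\delta^2q^{10}$.
\end{proof}

\subsection{Oscillation of the growth function}

\begin{theorem}\label{osc}
For all sufficiently large primes $p$, the module $M_{\mathbb F_p}$ has growth $n^{10}$, but the sequence $\gamma_p(n)/n^{10}$ does not converge.
\end{theorem}

\begin{proof}
The growth is $n^{10}$ by \eqref{ten}, Lemma \ref{frob} and monotonicity of $\gamma_p$. Let $\Lambda=\limsup_n\gamma_0(n)/n^{10}<\infty$. By Lemma \ref{defect}, for every $p$,
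$$\liminf_{n\to\infty}\frac{\gamma_p(n)}{n^{10}}\le\Lambda-\varepsilon.$$
Since $\varepsilon$ does not depend on $p$, we can fix $n_0$, also independent of $p$, such that $\gamma_0(n_0)>(\Lambda-\varepsilon)(n_0+26)^{10}$. For large $p$ we have $\gamma_p(n_0)=\gamma_0(n_0)$. Then Lemma \ref{frob} gives
$$\limsup_{n\to\infty}\frac{\gamma_p(n)}{n^{10}}\ge\frac{\gamma_0(n_0)}{(n_0+26)^{10}}>\Lambda-\varepsilon,$$
which proves the theorem.
\end{proof}

\begin{remark}
This construction depends on the Frobenius map. We do not know whether $\gamma_M(n)/n^d$ converges for every finitely generated module over a nilpotent group in characteristic zero.
\end{remark}

\end{document}
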